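\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\eps}{\varepsilon}

\title[Groundstate asymptotics in a linear well]{A short proof of the groundstate asymptotics in a linear well}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
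A semiclassical Schr\"odinger operator on the half-line is studied, with a potential vanishing linearly at the Dirichlet endpoint. Guedes Bonthonneau, Morin and Raymond have determined the asymptotics of its low eigenvalues, and of its groundstate away from the well. We give an elementary proof of their theorem, with no Agmon estimate, no Langer transformation and no Volterra equation. Since the groundstate is positive and decreasing in the forbidden region, the ratio of its two WKB amplitudes lies in $[-1,1]$. This bound and two integrations carry the Airy profile from the well to any fixed point.
\end{abstract}

\maketitle

\section{Introduction and motivation}

\subsection{About eigenfunctions in the forbidden region}

Consider the Schr\"odinger operator
\[
\mathscr{L}=-h^2\partial_x^2+V(x)
\]
in the limit $h\to0$. When $V$ has two symmetric wells, the gap between the two lowest eigenvalues is governed by the values of a one-well groundstate halfway between the wells. This principle underlies the work of Harrell \cite{Harrell} and, in higher dimensions, that of Simon \cite{Simon84} and Helffer--Sj\"ostrand \cite{HS}. To use it, one has to know a normalized eigenfunction, up to a factor $1+o(1)$, at a point where it is exponentially small.

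For non-degenerate wells, this information comes from WKB expansions and Agmon estimates. Linear wells, which arise for broken waveguides \cite{DR12} and in the confined Stark effect \cite{CKPRS}, were recently treated by Guedes Bonthonneau, Morin and Raymond \cite{GMR}, who adapted both tools to that setting. We show here that a sign argument can replace them.

\subsection{The problem under consideration}

We work under the hypotheses of \cite{GMR}.

\begin{assumption}\label{hyp}
The potential $V$ is smooth on $[0,+\infty)$ and positive on $(0,+\infty)$, with $V(0)=0$, $V'(0)>0$ and $\liminf_{x\to+\infty}V(x)>0$.
\end{assumption}

From now on, $\mathscr{L}$ is the Dirichlet realization on $L^2(\R_+)$, defined by its quadratic form. Its essential spectrum does not meet $(-\infty,\liminf_{+\infty}V)$. The eigenvalues below the essential spectrum are simple, and we write them as $\lambda_1<\lambda_2<\cdots$. Let $f_j$ be a real, $L^2$-normalized eigenfunction for $\lambda_j$. We will see that $f_j$ does not vanish near $+\infty$, and we take it positive there. In particular, $f_1$ is the positive groundstate. Finally, $0>z_1>z_2>\cdots$ are the zeros of the Airy function $\Ai$.

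\begin{theorem}\label{thm.main}
Suppose that Assumption \ref{hyp} holds and fix $j\geq1$. Then $\lambda_j$ exists for small $h$, and
\begin{equation}\label{eq.lambda}
\lambda_j=|z_j|V'(0)^{\frac23}h^{\frac23}+\mathcal{O}(h^{\frac43})\,.
\end{equation}
Moreover, for every fixed $x>0$, as $h\to0$,
\begin{equation}\label{eq.f}
f_j(x)=\frac{V'(0)^{\frac13}}{2\sqrt{\pi}\,|\Ai'(z_j)|}\,
\frac{e^{-S_j(x)/h}}{V(x)^{\frac14}h^{\frac16}}\big(1+o(1)\big)\,,
\end{equation}
where $S_j(x)=\int_0^x\sqrt{(V(s)-\lambda_j)_+}\,\dd s$.
\end{theorem}

Theorem 1.1 of \cite{GMR} consists of \eqref{eq.lambda} and of the case $j=1$ of \eqref{eq.f}. We include the excited states because they need no additional argument.

\begin{remark}\label{rem.earlier}
The closest earlier approaches are the following.
\begin{enumerate}[--]
\item In \cite{GMR}, Langer's approximate solution \cite{Langer} is glued to the groundstate at the turning point and corrected so as to lie in the domain of $\mathscr{L}$. It is then compared with the groundstate, first in $L^2$, and then in weighted norms through an Agmon estimate with optimal weight.
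\item The Langer--Olver theory \cite[Chapter 11]{Olver} provides exact solutions close to Langer's. It requires the regularity of a change of variable at the turning point and the solution of a Volterra equation whose kernel involves $\Ai$ and $\mathrm{Bi}$. Yafaev \cite{Yafaev} obtains in this way the normalized eigenfunctions at non-critical energies. See also \cite{Sussman} for complete two-scale expansions.
\item One can also match the profile in the well with a WKB solution beyond the turning point, as Furry \cite{Furry} and Garg \cite{Garg} do formally for quadratic wells. The usual justification is the Liouville--Green theorem \cite[Chapter 6]{Olver}. A growing and a decaying solution are built by successive approximations, and one must then show that the growing one contributes negligibly to the eigenfunction.
\end{enumerate}
We borrow the idea of matching from the third approach. However, we construct no solution, exact or approximate, in the forbidden region. The estimate needed there is proved in a few lines on the eigenfunction itself. In return, our argument is limited to the leading order: it does not give the higher order approximations or the weighted elliptic estimate which \cite{GMR} establishes in addition to its main theorem.
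\end{remark}

\subsection{Organization of the article}

In Section \ref{sec.2}, we rescale the problem and state two propositions, one for the well and one for the forbidden region. Section \ref{sec.3} proves them and deduces Theorem \ref{thm.main}. Section \ref{sec.4} records the asymptotics of the derivative, which is needed for tunneling.

\section{Main insights}\label{sec.2}

\subsection{Rescaling and the Airy limit}

The point $x>0$ is fixed from now on. Constants may depend on $V$, $x$ and $j$, but never on $h$. We set
\[
\eps=V'(0)^{-\frac13}h^{\frac23}\,,\qquad Y=\frac{x}{\eps}\,,\qquad
W(y)=\frac{V(\eps y)}{\eps V'(0)}\,.
\]
As $h^2=\eps^3V'(0)$, the Dirichlet operator $\mathscr{H}=-\partial_y^2+W$ is unitarily equivalent to $\mathscr{L}/(\eps V'(0))$. Its eigenvalues and normalized eigenfunctions are
\begin{equation}\label{eq.scaling}
\mu_j=\frac{\lambda_j}{\eps V'(0)}\,,\qquad g_j(y)=\eps^{\frac12}f_j(\eps y)\,.
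\end{equation}
The function $V(s)/s$ has a positive lower bound on $(0,2x]$, and so has $V$ on $[2x,+\infty)$. Together with Taylor's formula on $[0,2x]$, this gives $c,C>0$ such that
\begin{gather}
W(y)\geq c\min(y,2Y)\qquad\text{for } y\geq0\,,\label{eq.W1}\\
|W(y)-y|\leq C\eps y^2\quad\text{and}\quad|W'(y)|\leq C\qquad\text{for } 0\leq y\leq 2Y\,.\label{eq.W2}
\end{gather}

We use the following classical facts, see \cite[Chapter 11]{Olver}. The solutions of $u''(t)=tu(t)$ that are square integrable near $+\infty$ are the multiples of $\Ai$. The zeros of $\Ai$ are negative and simple. Both $\Ai$ and $\Ai'$ decay exponentially at $+\infty$, and
\begin{equation}\label{eq.Airy}
\lim_{t\to+\infty}t^{\frac14}e^{\frac23t^{3/2}}\Ai(t)=\frac1{2\sqrt\pi}\,.
\end{equation}
Since $(t\Ai^2-\Ai'^2)'=\Ai^2$, the functions
\[
a_j(y)=\frac{\Ai(y+z_j)}{|\Ai'(z_j)|}
\]
have norm $1$ in $L^2(\R_+)$. They satisfy $-a_j''+ya_j=|z_j|a_j$ and $a_j(0)=0$.

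\begin{proposition}\label{prop.well}
Let $j\geq1$. For small $\eps$, the eigenvalue $\mu_j$ exists and $\mu_j=|z_j|+\mathcal{O}(\eps)$. Moreover, $|g_j(y)|\to|a_j(y)|$ as $\eps\to0$, for every fixed $y\geq0$.
\end{proposition}

This is the analogue of the harmonic approximation \cite{Simon83}, and statements of this kind are well known, see \cite{DR12,GMR}. As we need no rate of convergence for $g_j$, a standard compactness argument will do.

\subsection{An almost conserved quantity}

It remains to pass from a large fixed point $R$ to the point $Y$, which tends to infinity. The next proposition does this with an error that is independent of $Y$.

\begin{proposition}\label{prop.transport}
Let $M\geq1$ and $2M\leq R\leq Y$. Let $p\in\mathscr{C}^1([R,2Y])$ and $g\in\mathscr{C}^2([R,2Y])$ satisfy
\[
g''=p^2g\,,\qquad g>0\,,\qquad g'\leq0\,,\qquad p\geq1\,,\qquad
\left|\frac{p'(y)}{2p(y)}\right|\leq\frac My\,.
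\]
Let $\sigma$ be a primitive of $p$, and set $F=p^{\frac12}e^{\sigma}g$. Then
\[
\left|\log\frac{F(Y)}{F(R)}\right|\leq\frac{5M^2}{R}\,.
\]
\end{proposition}

\begin{remark}
The proof splits $g$ into two amplitudes, which go back to Bremmer \cite{Bremmer}. The Riccati equation for their ratio is the classical equation for a local reflection coefficient, see \cite{BK}. That the coupling $p'/(2p)$ need not be integrable is familiar from the work of Hartman and Wintner \cite{HW}. What shortens the argument here is that the signs of $g$ and $g'$ bound the ratio by $1$ from the outset. This controls both the nonlinear term and the unknown value at the right endpoint. Hence there is no fixed point argument, and no condition on $V'$ at infinity.
\end{remark}

\section{Analysis of the linear well}\label{sec.3}

\subsection{Inside the well}

\begin{proof}[Proof of Proposition \ref{prop.well}]
Let $\chi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,+\infty)$. The function $u(y)=\chi(y/Y)a_j(y)$ is in the domain of $\mathscr{H}$, and $\|u\|\to1$. By \eqref{eq.W2} and $Y^{-1}=\eps/x$, we have in $L^2(\R_+)$
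\[
(\mathscr{H}-|z_j|)u=(W-y)u-2Y^{-1}\chi'(y/Y)a_j'-Y^{-2}\chi''(y/Y)a_j=\mathcal{O}(\eps)\,.
\]
By \eqref{eq.W1}, there is no essential spectrum below $2cY$, which tends to $+\infty$. The spectral theorem thus gives, for each fixed $j$, an eigenvalue within $\mathcal{O}(\eps)$ of $|z_j|$. Applying this to $|z_1|<\dots<|z_j|$, we see that $\mu_j$ exists for small $\eps$ and that
\begin{equation}\label{eq.upper}
0\leq\mu_j\leq|z_j|+\mathcal{O}(\eps)\,.
\end{equation}

Next, the identity $\|g_j'\|^2+\int_{\R_+}Wg_j^2=\mu_j$ and \eqref{eq.W1} give
\[
\|g_j'\|^2\leq\mu_j\,,\qquad\int_r^{+\infty}g_j^2\,\dd y\leq\frac{\mu_j}{cr}\quad\text{for }0<r\leq2Y\,.
\]
Fix $n\geq1$. Any sequence $\eps\to0$ has a subsequence along which, for all $j\leq n$, $\mu_j$ tends to a number $\nu_j$ and $g_j$ tends to a function $v_j$. The convergence is locally uniform by the first bound and the Arzel\`a--Ascoli theorem, and it then holds in $L^2(\R_+)$ by the second bound. So the $v_j$ are orthonormal. Since $W(y)\to y$ locally uniformly, they satisfy
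\[
v_j''=(y-\nu_j)v_j\,,\qquad v_j(0)=0\,.
\]
Hence $\nu_j=|z_{m_j}|$ and $v_j=\pm a_{m_j}$ for some indices $m_1\leq\dots\leq m_n$. By orthogonality these indices are distinct, so that $m_j\geq j$. By \eqref{eq.upper}, $m_j\leq j$. Thus $m_j=j$.

As $n$ and the sequence were arbitrary, $\mu_j\to|z_j|$ and $|g_j|\to|a_j|$ pointwise, for every $j$. In particular, the neighbours of $\mu_j$ in the spectrum stay away from $|z_j|$. The eigenvalue found within $\mathcal{O}(\eps)$ of $|z_j|$ is therefore $\mu_j$.
\end{proof}

\subsection{Through the forbidden region}

\begin{proof}[Proof of Proposition \ref{prop.transport}]
Set $k=p'/(2p)$ and $u_\pm=p^{\frac12}g\pm p^{-\frac12}g'$. The equation $g''=p^2g$ becomes
\[
u_+'=pu_++ku_-\,,\qquad u_-'=-pu_-+ku_+\,.
\]
Since $g>0\geq g'$, we have $u_->0$, and the ratio $\rho=u_+/u_-$ satisfies $|\rho|\leq1$. The system gives $\rho'=2p\rho+k(1-\rho^2)$ and $u_-'/u_-=-p+k\rho$, that is,
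\begin{equation}\label{eq.two}
\big(e^{-2\sigma}\rho\big)'=k(1-\rho^2)e^{-2\sigma}\,,\qquad
\big(\log(e^{\sigma}u_-)\big)'=k\rho\,.
\end{equation}
For $y\in[R,Y]$, we integrate the first identity over $[y,2y]$. Using $|\rho|\leq1$ and $\sigma'\geq1$, we get
\begin{equation}\label{eq.rho}
|\rho(y)|\leq e^{-2y}+\frac My\int_y^{2y}e^{-2(t-y)}\,\dd t
\leq\frac1{2y}+\frac M{2y}\leq\frac My\leq\frac12\,.
\end{equation}
We now integrate the second identity over $[R,Y]$. Since $2F=e^{\sigma}u_-(1+\rho)$, and $|\log(1+\rho)|\leq2|\rho|$ when $|\rho|\leq\frac12$, we obtain
\[
\left|\log\frac{F(Y)}{F(R)}\right|
\leq\int_R^Y\frac{M^2}{y^2}\,\dd y+2|\rho(R)|+2|\rho(Y)|\leq\frac{5M^2}{R}\,.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm.main}}\label{sec.proof}

Since $\eps V'(0)=V'(0)^{\frac23}h^{\frac23}$, the estimate \eqref{eq.lambda} follows from Proposition \ref{prop.well} and \eqref{eq.scaling}. To prove \eqref{eq.f}, we set
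\[
g=g_j\,,\qquad p=\sqrt{(W-\mu_j)_+}\,,\qquad\sigma(y)=\int_0^yp(t)\,\dd t\,,\qquad F=p^{\frac12}e^{\sigma}g\,.
\]

Let us check the hypotheses of Proposition \ref{prop.transport}. Fix $M\geq1$ such that $cM\geq\max(C,|z_j|+1)$, with $c$ and $C$ from \eqref{eq.W1} and \eqref{eq.W2}. For small $\eps$, we have $Y\geq2M$ and $\mu_j\leq|z_j|+1$. On $[2M,+\infty)$, \eqref{eq.W1} then gives $W\geq2(|z_j|+1)$, so that $p^2\geq W/2\geq1$. Consequently,
\[
\left|\frac{p'}{2p}\right|=\frac{|W'|}{4p^2}\leq\frac{C}{2cy}\leq\frac My\qquad\text{on }[2M,2Y]\,.
\]
On $[2M,+\infty)$ we also have $g''=p^2g$. Thus $(gg')'=g'^2+p^2g^2>0$ there, because $g$ and $g'$ have no common zero. If $gg'$ were non-negative at some point of this half-line, $g^2$ would be strictly increasing from that point on, which is impossible for $g\in L^2(\R_+)$. So $gg'<0$ on $[2M,+\infty)$. In particular $g$ has no zero there, and our sign convention gives $g>0$ and $g'<0$.

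Now fix $R\geq\max(2M,|z_j|)$ and let $\eps\to0$. By Proposition \ref{prop.well} and \eqref{eq.W2}, we have $g(R)\to|a_j(R)|$, and $p(y)\to\sqrt{(y+z_j)_+}$ uniformly on $[0,R]$. Therefore $F(R)$ tends to
\[
F_0(R)=(R+z_j)^{\frac14}e^{\frac23(R+z_j)^{3/2}}\,\frac{|\Ai(R+z_j)|}{|\Ai'(z_j)|}\,,
\]
and Proposition \ref{prop.transport} yields
\[
e^{-5M^2/R}F_0(R)\leq\liminf_{\eps\to0}F(Y)\leq\limsup_{\eps\to0}F(Y)\leq e^{5M^2/R}F_0(R)\,.
\]
Letting $R\to+\infty$ and using \eqref{eq.Airy}, we find
\begin{equation}\label{eq.limit}
\lim_{\eps\to0}F(Y)=\frac1{2\sqrt\pi\,|\Ai'(z_j)|}\,.
\end{equation}

Finally, we return to the original variables. The relation $h^2=\eps^3V'(0)$ gives $\sigma(Y)=S_j(x)/h$, and so
\[
F(Y)=\left(\frac{V(x)-\lambda_j}{\eps V'(0)}\right)^{\frac14}e^{S_j(x)/h}\,\eps^{\frac12}f_j(x)
=\frac{h^{\frac16}(V(x)-\lambda_j)^{\frac14}}{V'(0)^{\frac13}}\,e^{S_j(x)/h}f_j(x)\,.
\]
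Since $\lambda_j\to0$ and $V(x)>0$, \eqref{eq.limit} is equivalent to \eqref{eq.f}. \qed

\section{Application to tunneling}\label{sec.4}

In a symmetric double well, the leading term of the spectral gap is $-4h^2f_1f_1'$, evaluated at the midpoint, see \cite[Section 4.1]{GMR}. The derivative of the eigenfunction is thus needed as well, and it can be read off from \eqref{eq.rho}.

\begin{corollary}
Under Assumption \ref{hyp}, for fixed $j\geq1$ and $x>0$, we have
\[
\frac{hf_j'(x)}{f_j(x)}=-\sqrt{V(x)}+\mathcal{O}(h^{\frac23})
\]
and
\[
-4h^2f_j(x)f_j'(x)=\frac{V'(0)^{\frac23}}{\pi\Ai'(z_j)^2}\,h^{\frac23}e^{-2S_j(x)/h}\big(1+o(1)\big)\,.
\]
\end{corollary}

\begin{proof}
With the notation of Section \ref{sec.3},
\[
\frac{hf_j'(x)}{\sqrt{V(x)-\lambda_j}\,f_j(x)}=\frac{g'(Y)}{p(Y)g(Y)}=-\frac{1-\rho(Y)}{1+\rho(Y)}\,.
\]
By \eqref{eq.rho} and \eqref{eq.lambda}, both $\rho(Y)$ and $\lambda_j$ are $\mathcal{O}(h^{\frac23})$. This proves the first formula. Multiplying it by $-4hf_j(x)^2$ and using \eqref{eq.f} gives the second.
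\end{proof}

For $j=1$, this is the quantity computed at the end of the proof of \cite[Proposition 4.1]{GMR}.

\subsection*{Declaration of AI use}

This article, including its proofs, was produced by an AI system.

\end{document}
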